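# EXACT CONDITIONS FOR EQUILIBRIUM IN FRAGMENTATION WITH IMMIGRATION

Claude

*Autonomous unpublished manuscript*

We determine when a self-similar fragmentation with Poissonian immigration has a stationary distribution. The answer is an explicit integral test, which is necessary and sufficient for every index, erosion coefficient, dislocation measure and immigration measure. In contrast with the conditions known so far, the test depends on the dislocation measure, mainly through the growth at infinity of the Laplace exponent of the tagged particle. For conservative fragmentations with a positive index, we also find the critical exponent of summability of the stationary state.

**1. Introduction.** Groups of particles enter a system at the times of a Poisson measure with intensity $I(d\mathbf s)\,dt$, where $\mathbf s=(s_1\ge s_2\ge\cdots)$ lists the masses in a group. Each particle then breaks up according to a self-similar fragmentation with index $\alpha$, erosion coefficient $c$ and dislocation measure $\nu$. We ask whether the particles are ground fast enough for the system to reach an equilibrium.

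The model and the question are due to Haas [10], whose Theorems 7, 8 and 9 give the following partial answers. The integrals here are restricted to masses larger than 1.

- For $\alpha<0$, there is an equilibrium if $I$ integrates $\sum_j s_j^{|\alpha|}$ or $s_1^{|\alpha|}\ln s_1$. There is none if $I$ does not integrate $s_1^{|\alpha|}$.
- For $\alpha=0$, there is an equilibrium if $I$ integrates $\ln s_1$. The converse is proved for conservative fragmentations with a finite logarithmic moment.
- For $\alpha>0$, there is an equilibrium if $I$ integrates some positive power of $s_1$. No necessary condition is given.

To our knowledge these conditions have not been improved since. We close all three gaps, without adding any hypothesis to the definition of the model. Let $\phi$ be the Laplace exponent of the tagged particle and put $g(q)=q/\phi(q)$. For $\alpha<0$, an equilibrium exists if and only if

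$$\int\max_{j:\,s_j\ge e}\ s_j^{|\alpha|}\,g(1+\ln j)\ I(d\mathbf s)<\infty .$$

For $\alpha\ge0$, the answer depends on the sign of the growth rate $m$ of the mean number of particles in the homogeneous fragmentation. When $m>0$, which includes all conservative fragmentations, the condition is that $I$ integrates $\ln s_1$ if $\alpha=0$, and $g(\ln s_1)$ if $\alpha>0$. When $m\le0$ there is always an equilibrium, except in the case $\alpha=m=0$. That case has tests of its own, which may involve an iterated logarithm.

The function $g$ has appeared before. Its inverse governs the tail of the extinction time when $\alpha<0$, as shown by Haas [9, 11] under regularity assumptions on $\phi$. For $\alpha>0$, our test reflects a competition between the number of fragments and the small probability that one of them stays almost intact. The same competition underlies the estimates of Dyszewski, Johnston, Palau and Prochno [7] on the largest fragment, again under regularity assumptions. We need cruder estimates than these works, but we need them for all $(c,\nu)$ and uniformly in the initial state. For integral tests concerning subcritical and critical branching processes with immigration, see [8, 12]. In the present problem the population may be infinite, and only the particles above each given mass must be finite in number.

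The rest of this section fixes the notation. Section 2 contains the existence theorems. Section 3 deals with the summability of the stationary state, and Section 4 gives examples.

### 1.1. Self-similar fragmentations.

*State space.* Let $\mathcal D$ be the set of nonincreasing sequences tending to 0, with the uniform distance. Let $\mathcal D_1$ consist of those with sum at most 1, and $l^p$ of those with $\sum_j s_j^p<\infty$. We identify a sequence with the point measure of its positive terms, and sums over particles always run over positive masses. Thus $l^0$ is the set of sequences with finitely many positive terms. Write $\mathbf 0=(0,0,\dots)$.

Fix $\alpha\in\mathbb R$, $c\ge0$ and a measure $\nu\ne0$ on $\mathcal D_1$ with $\nu(\{(1,0,\dots)\})=0$ and $\int(1-s_1)\nu(d\mathbf s)<\infty$. The measure $\nu$ may charge $\mathbf 0$. We recall the facts we need from [3, 5, 6].

*Construction.* The homogeneous fragmentation $H$, with parameters $(0,c,\nu)$, can be realized as the ranked lengths of the components of a right-continuous nested family of open subsets of $(0,1)$. Given the past at a fixed time, the components evolve as independent rescaled copies of the whole family. Let $\lambda_y(r)$ be the length at time $r$ of the component containing $y$, or 0 if there is none.

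The $(\alpha,c,\nu)$-fragmentation $F^{(x)}$ started from a mass $x$ is obtained by multiplying lengths by $x$ and running the line of each point $y$ with the clock $t=\int_0^r(x\lambda_y(v))^{-\alpha}dv$. For $\varepsilon\ge0$, define the *grinding time*

$$T(x,\varepsilon):=\sup_{y}\int_0^\infty(x\lambda_y(r))^{-\alpha}\mathbf 1_{\{x\lambda_y(r)>\varepsilon\}}\,dr. \tag{1}$$

The supremum may be restricted to rational $y$. By construction, $F_1^{(x)}(t)>\varepsilon$ if and only if $t<T(x,\varepsilon)$.

*Tagged particle.* If $U$ is an independent uniform point, then $\lambda_U=e^{-\xi}$, where $\xi$ is a possibly killed subordinator with Laplace exponent

$$\phi(q)=c(q+1)+\int\Big(1-\sum_j s_j^{1+q}\Big)\nu(d\mathbf s),\qquad q\ge0.$$

Its Lévy measure is $\Pi(dy)=e^{-y}\sum_j\nu(-\ln s_j\in dy)$. For measurable $f\ge0$,

$$E\sum_kf(H_k(r))=E[f(e^{-\xi_r})e^{\xi_r};\xi_r<\infty],\qquad\text{so that}\quad E\sum_kH_k(r)^{1+q}=e^{-r\phi(q)}. \tag{2}$$

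In particular $H_1(r)\to0$ a.s. Changing time along the tagged line gives

$$\int_0^\infty E\sum_kF^{(x)}_k(t)^p\,dt=\frac{x^{p-\alpha}}{\phi(p-\alpha-1)},\qquad p\ge1+\alpha. \tag{3}$$

The fragmentation is called *conservative* if $\phi(0)=0$, that is, if $c=0$ and $\nu(\sum_js_j<1)=0$. We set

$$g(q):=q/\phi(q),\qquad q\ge1.$$

Since $\phi$ is concave and nondecreasing, $g$ is nondecreasing and $g(q)/q$ is nonincreasing. Hence $g$ is subadditive and $g(uq)\le ug(q)$ for $u\ge1$. Since $\phi(q)/q\to c$, the function $g$ is bounded if and only if $c>0$.

*Number of particles.* Let $n(\mathbf s)$ be the number of positive terms of $\mathbf s$, let $Z(r)=n(H(r))$, and put

$$m:=\int(n(\mathbf s)-1)\,\nu(d\mathbf s)\in(-\infty,\infty].$$

By (2) and the formula for exponential moments of Lévy processes ([15], Theorem 25.17), $E[Z(r)]=e^{mr}$. Conservative fragmentations have $m>0$.

Suppose that $m\le0$. Exponential tilting in (2) gives

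$$E\sum_kf(H_k(r))=e^{mr}E[f(e^{-S_r})], \tag{4}$$

where $S$ is an unkilled subordinator with Laplace exponent

$$\chi(q):=cq+\int\sum_{j:\,s_j>0}(1-s_j^q)\,\nu(d\mathbf s).$$

Here $\phi(0)=\chi(1)-m>0$. By the Poissonian construction of $H$, the process $Z$ is a Markov branching process, in which an individual is replaced by $i\ne1$ individuals at rate $\nu(n(\mathbf s)=i)$.

When $m=0$ there are two possibilities. If $\nu(\{\mathbf 0\})=0$, there is a single particle at all times, and its mass is distributed as the process $e^{-S}$. If $\nu(\{\mathbf 0\})>0$, then $Z$ is a nondegenerate critical branching process. Its survival probability $Q(t):=P(Z(t)>0)$ is determined by the backward equation ([2], Chapter III)

$$Q'=-\int\big((1-Q)^{n(\mathbf s)}-1+n(\mathbf s)Q\big)\,\nu(d\mathbf s),\qquad Q(0)=1 .$$

The integrand is nonnegative, and is at least $Q^2$ when $n(\mathbf s)\ge2$. Therefore, with $b:=\nu(n(\mathbf s)\ge2)>0$,

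$$Q(t)\le1/(bt). \tag{5}$$

The branching property also gives $Q(t+1)\ge Q(1)Q(t)$.

### 1.2. Fragmentation with immigration processes.

As in [10], an *immigration measure* is a measure $I\neq0$ on $l^1\setminus\{\mathbf 0\}$ such that

$$\int\sum_j(s_j\wedge1)\,I(d\mathbf s)<\infty. \tag{H1}$$

Let $((\mathbf s(t_i),t_i),i\ge1)$ be the atoms of a Poisson measure with intensity $I(d\mathbf s)\,dt$. Let $F^{(\mathbf s)}$ denote the superposition of independent fragmentations started from $s_1,s_2,\dots$. The fragmentation with immigration started from $\mathbf u\in\mathcal D$ is the $\mathcal D$-valued Markov process

$$FI^{(\mathbf u)}(t)=F^{(\mathbf u)}(t)+\sum_{t_i\le t}F^{(\mathbf s(t_i))}(t-t_i),$$

where the fragmentations are conditionally independent.

We call a particle *large* if its mass is at least $e$. For a group $\mathbf s$ and $j\le N$, we write

$$N=N(\mathbf s):=\#\{j:s_j\ge e\},\qquad L_j:=\ln s_j,\qquad \ell_j:=1+\ln j .$$

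By (H1), $\int N\,dI<\infty$. Empty sums and maxima are 0. The letters $C$ and $\delta$ denote positive finite constants that may change from line to line. They may depend on $\alpha,c,\nu$ and on fixed parameters such as $\varepsilon$ and $p$, but never on the masses.

**2. Existence of the stationary distribution.**

### 2.1. Reduction to grinding times.

Consider the point measure

$$\mathbf U_{\rm stat}:=\sum_iF^{(\mathbf s(t_i))}(t_i).$$

By Lemma 5 and Section 2.2 of [10], $FI$ has a stationary distribution on $\mathcal D$ if and only if $\mathbf U_{\rm stat}\in\mathcal D$ a.s. In that case the stationary distribution is unique, it is the law of $\mathbf U_{\rm stat}$, and $FI^{(\mathbf u)}(t)$ converges to it in law for every $\mathbf u\in\mathcal D$.

Let $T_1,T_2,\dots$ be independent copies of $T$, and set

$$h_\varepsilon(\mathbf s):=E\Big[\max_{j\le N}T_j(s_j,\varepsilon)\Big].$$

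The next lemma formalizes a counting argument used in [10].

LEMMA 1. *A stationary distribution exists if and only if $\int h_\varepsilon\,dI<\infty$ for every $\varepsilon\in(0,1]$.*

PROOF. Each group contributes finitely many atoms larger than $\varepsilon$ to $\mathbf U_{\rm stat}$. The number of groups that contribute at least one is a Poisson variable with mean $\int E[\sup_jT_j(s_j,\varepsilon)]\,I(d\mathbf s)$. So $\mathbf U_{\rm stat}\in\mathcal D$ a.s. if and only if this mean is finite for all $\varepsilon\in(0,1]$.

It remains to discard the particles that are not large. For $x\le\varepsilon$ we have $T(x,\varepsilon)=0$. For $\varepsilon<x<e$, (1) and (2) give

$$E[T(x,\varepsilon)]\le C\int_0^\infty E\sum_kH_k(r)^2\,dr<\infty,$$

uniformly in $x$. Finally, $I$ integrates $\#\{j:s_j>\varepsilon\}$ by (H1). $\square$

### 2.2. Necessary and sufficient conditions.

2.2.1. *Statement of results.* The three theorems below cover all the parameters $(\alpha,c,\nu,I)$.

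THEOREM 2. *Let $\alpha<0$. A stationary distribution exists if and only if*

$$\int\max_{j\le N}s_j^{|\alpha|}g(\ell_j)\ I(d\mathbf s)<\infty .$$

THEOREM 3. *Let $\alpha=0$.*

(i) *If $m>0$, a stationary distribution exists if and only if $\int\ln s_1\,\mathbf 1_{\{s_1\ge e\}}I(d\mathbf s)<\infty$.*

(ii) *If $m<0$, a stationary distribution always exists.*

(iii) *If $m=0$ and $\nu(\{\mathbf 0\})=0$, a stationary distribution exists if and only if*

$$\int\max_{j\le N}\frac{\ell_j}{\chi(\ell_j/L_j)}\ I(d\mathbf s)<\infty .$$

(iv) *If $m=0$ and $\nu(\{\mathbf 0\})>0$, put $V_j:=1/\chi(1/L_j)$. A stationary distribution exists if and only if*

$$\int\Big(\sum_{j\le N}\int_j^{j\vee V_j}Q(t)\,dt\Big)I(d\mathbf s)<\infty .$$

THEOREM 4. *Let $\alpha>0$.*

(i) *If $m>0$, a stationary distribution exists if and only if $\int g(\ln s_1)\,\mathbf 1_{\{s_1\ge e\}}I(d\mathbf s)<\infty$.*

(ii) *If $m\le0$, a stationary distribution always exists.*

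Here is the idea behind these tests. The quantity $g(\ell)$ is the order of the time during which a unit particle keeps a fixed fraction of its mass with probability $e^{-\ell}$. Among $j$ particles, the slowest therefore resists for a time of order $g(\ell_j)$, which explains Theorem 2. When $\alpha>0$ and $m>0$, a huge mass $x$ quickly produces a power of $x$ particles of mass of order 1. The slowest of them resists for a time of order $g(\ln x)$.

COROLLARY 5. *Fix $(\alpha,c,\nu)$.*

(i) *Let $\alpha<0$. The necessary condition $\int s_1^{|\alpha|}\mathbf 1_{\{s_1\ge e\}}I(d\mathbf s)<\infty$ is sufficient for all $I$ if and only if $c>0$.*

(ii) *Let $\alpha>0$. Every $I$ leads to an equilibrium if and only if $c>0$ or $m\le0$.*

PROOF. If $c>0$, then $g$ is bounded, and both claims follow from the theorems. Suppose $c=0$, so that $g$ is unbounded.

For (i), choose integers $N_k$ with $g(1+\ln N_k)\ge k$, and masses $x_k\ge e$ with $x_k^{|\alpha|}\ge N_k$. Let $I$ give weight $k^{-2}x_k^{-|\alpha|}$ to the group made of $N_k$ copies of $x_k$. Then (H1) and the necessary condition hold, but the test of Theorem 2 fails.

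For (ii) with $m>0$, choose $x_k\geq e$ with $g(\ln x_k)\ge k$, and give weight $k^{-2}$ to $(x_k,0,\dots)$. The case $m\le0$ is Theorem 4(ii). $\square$

2.2.2. *Proofs.* We start with a standard estimate on lower tails. Much sharper versions can be found in [13].

LEMMA 6. *Let $Y$ be a possibly killed subordinator with Laplace exponent $f\not\equiv0$. Let $L>0$, $\ell\ge1$ and $w=\ell/f(\ell/L)$. Then, for all $A,r\ge0$,*

$$P(Y_r<AL)\le e^{\ell(A-r/w)}\qquad\text{and}\qquad P(Y_{w/4}<L)\ge\tfrac12e^{-\ell}.$$

PROOF. The first bound is Markov's inequality applied to $\exp(-\ell Y_r/L)$. For the second, let $k=\lceil\ell\rceil$ and $r=w/4$. As $f(q)/q$ is nonincreasing,

$$P(Y_{r/k}\ge L/k)\le2E[1-e^{-kY_{r/k}/L}]\le\frac{2r}kf(k/L)\le\frac{2r}\ell f(\ell/L)=\frac12 .$$

Independence of the increments gives $P(Y_r<L)\ge2^{-k}\ge e^{-\ell}/2$. $\square$

Next we control all lines of descent at once, one scale of masses at a time. For $k\in\mathbb Z$, let $J_k=(e^{k-1},e^k]$ and

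$$O_k(y):=\operatorname{Leb}\{r:x\lambda_y(r)\in J_k\},\qquad D_k(x):=\sup_yO_k(y).$$

By (1),

$$T(x,\varepsilon)\le e^{|\alpha|}\sum_{k:\,e^k>\varepsilon}e^{-\alpha k}D_k(x). \tag{6}$$

LEMMA 7. (i) *For all $x,r,q>0$ and $k\in\mathbb Z$, we have $P(D_k(x)>r)\le x\exp(1-k+q-r\phi(q))$.*

(ii) *If $m\le0$, then $\int_0^\infty E[\#\{i:xH_i(r)\in J_k\}]\,dr\le e/\phi(0)$ for all $x$ and $k$.*

PROOF. (i) The variable $O_k(U)$ is the time spent by $\xi$ in an interval of length 1. The strong Markov property at the entrance time gives

$$P(O_k(U)>r)\le P(\xi_r<1)\le e^{q-r\phi(q)}. \tag{7}$$

Suppose $O_k(y)>r$ for some $y$. Consider the component containing $y$ at a moment when its line has already spent more than $r$ in $J_k$ and is still in $J_k$. This component has length larger than $e^{k-1}/x$. All its points $y'$ share the past of $y$, so they satisfy $O_k(y')>r$. Hence

$$P(O_k(U)>r)\ge x^{-1}e^{k-1}P(D_k(x)>r),$$

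and (i) follows from (7).

(ii) Use (4), the strong Markov property of $S$ and $m\le0$. They bound the integral by

$$\int_0^\infty e^{mr}P(S_r<1)\,dr\le\frac{e}{\chi(1)-m}=\frac e{\phi(0)}.\qquad\square$$

Given $K>0$, we define *good* particles of $H$ at integer times. The initial particle is good. A particle at time $n+1$ is good if its ancestor at time $n$ is good and it has at least $e^{-K}$ times the mass of that ancestor. Let $\Gamma_n$ be the number of good particles at time $n$. Each of them has mass at least $e^{-Kn}$.

LEMMA 8. *If $m>0$, there are $K>0$, $\mu>1$ and $\delta_0>0$ such that $P(\Gamma_n\ge\mu^n/2)\ge\delta_0$ for all $n$. In particular, $\Gamma$ survives forever with probability at least $\delta_0$.*

PROOF. The process $\Gamma$ is a Galton–Watson process whose offspring number is at most $e^K$. Its mean $\mu$ increases to $e^m>1$ as $K\to\infty$. Choose $K$ with $\mu>1$. Then $\Gamma_n/\mu^n$ has mean 1 and is bounded in $L^2$, so the Paley–Zygmund inequality applies. $\square$

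The last lemma concerns the critical case. Put $u(t,L):=P(H_1(t)>e^{-L})$, which is nonincreasing in $t$ and at most $Q(t)$.

LEMMA 9. *Suppose $m=0$ and $\nu(\{\mathbf 0\})>0$. Let $L\ge1$, $V=1/\chi(1/L)$ and $d=Q(1)/4$.*

(i) *For $A\ge1$, we have $\int_V^\infty u(t,AL)\,dt\le(1+2e^A)/b$.*

(ii) *For $0\le t\le dV-1$, we have $u(t,L)\ge Q(1)Q(t)/2$.*

PROOF. (i) If $H_1(2t)>e^{-AL}$, then some particle at time $t$ has mass larger than $e^{-AL}$ and has descendants at time $2t$. By (4) and Lemma 6,

$$u(2t,AL)\le P(S_t<AL)\,Q(t)\le e^{A-t/V}Q(t).$$

By (5), the integral of $u(\cdot,AL)$ over $[2V,\infty)$ is thus at most $2e^AVQ(V)\le2e^A/b$. The integral over $[V,2V]$ is at most $VQ(V)\le1/b$.

(ii) Let $f(y)=1-e^{-y/L}$, which is increasing and subadditive. For integers $k\geq0$, put

$$Y_k=-\ln H_1(k),\qquad a_k=E[f(Y_k)\mid Z(k)>0].$$

Write $e^{-X_i}$ for the masses at time 1, and $Y_k^{(i)}$ for the copy of $Y_k$ attached to the descendants of particle $i$. On $\{Z(k+1)>0\}$, let $i^*$ be the first index whose particle has descendants at time $k+1$. Then

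$$f(Y_{k+1})\le f(X_{i^*})+f(Y_k^{(i^*)}).$$

Given $i^*$, the variable $Y_k^{(i^*)}$ has the law of $Y_k$ conditioned on $Z(k)>0$. Bounding $f(X_{i^*})$ by the sum over all particles with descendants at time $k+1$, we obtain

$$Q(k+1)\,a_{k+1}\le Q(k)\,E\sum_if(X_i)+Q(k+1)\,a_k .$$

By (4), $E\sum_if(X_i)=1-e^{-\chi(1/L)}\le1/V$. Since $Q(k+1)\ge Q(1)Q(k)$ and $a_0=0$, it follows that $a_k\le k/(Q(1)V)$.

For $k\le dV$, Markov's inequality now gives $P(Y_k\ge L\mid Z(k)>0)\le2a_k\le1/2$. That is, $u(k,L)\ge Q(k)/2$. Take $k=\lceil t\rceil$ and use $Q(k)\ge Q(t+1)\ge Q(1)Q(t)$. $\square$

In each case of Theorems 2, 3 and 4, let $W=W(\mathbf s)$ be the integrand of the test. We take $W=0$ in the cases where an equilibrium always exists. By Lemma 1 and $\int N\,dI<\infty$, it suffices to prove, for all groups with $N\ge1$, that

$$h_\varepsilon\le C(W+N)\ \text{ for each }\varepsilon\in(0,1],\qquad W\le C(h_{\varepsilon_0}+N)\ \text{ for some }\varepsilon_0\in(0,1]. \tag{8}$$

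PROOF OF THEOREM 2. Put $a=|\alpha|$ and $\tau=T(1,0)$, so that $T(x,\varepsilon)\le T(x,0)=x^a\tau$.

*Upper bound.* By (6), $\tau\le e^a\sum_{k\ge0}e^{-ak}D_{-k}(1)$. Let $\ell,v\ge1$ and $r_k=(2k+5v\ell)/\phi(\ell)$. Lemma 7(i) with $q=\ell$ gives

$$P(D_{-k}(1)>r_k)\le e^{-k-3v\ell}.$$

Moreover, $e^a\sum_ke^{-ak}r_k\le C_0vg(\ell)$, with $C_0$ depending only on $a$. Hence

$$P(\tau>C_0vg(\ell))\le2e^{-3v\ell}.$$

Apply this to independent copies $\tau_j$, with $\ell=\ell_j$:

$$P\Big(\max_{j\le N}s_j^a\tau_j>C_0vW\Big)\le2\sum_{j\ge1}e^{-3v\ell_j}\le2e^{-3v}\sum_{j\ge1}j^{-3}.$$

Integrating in $v$ yields

$$h_\varepsilon\le h_0\le CW. \tag{9}$$

*Lower bound.* Fix $j\le N$, let $r=g(\ell_j)/4$, and tag a point in each of the first $j$ particles. By Lemma 6 with $L=1$, each of the $j$ independent subordinators satisfies $\xi_r<1$ with probability at least $1/(2ej)$. So at least one of them does, with probability at least $1-e^{-1/(2e)}$. The corresponding line keeps a mass larger than $s_j/e\ge1$ during $[0,r]$. By (1),

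$$h_1\ge\delta\,(s_j/e)^a\,g(\ell_j).$$

Taking the maximum over $j$ completes the proof of (8). $\square$

PROOF OF THEOREM 3. Here $T(x,\varepsilon)>t$ if and only if $xH_1(t)>\varepsilon$. Put $A=1+\ln(1/\varepsilon)$, so that $\ln(s_j/\varepsilon)\le AL_j$ for $j\le N$.

(i) The upper bound, which is known from [10], follows from (2):

$$h_\varepsilon\le\int_0^\infty1\wedge\big(Ns_1^2\varepsilon^{-2}e^{-t\phi(1)}\big)\,dt\le C(L_1+N).$$

For the lower bound, note that $H_1(n)\ge e^{-Kn}$ for all $n$ when $\Gamma$ survives. Lemma 8 then gives $h_1\ge\delta_0(L_1/K-1)$.

(ii) We have $P(T(x,\varepsilon)>t)\le E[Z(t)]=e^{mt}$, so $h_\varepsilon\le N/|m|$.

(iii) Now $P(T(s_j,\varepsilon)>t)=P(S_t<\ln(s_j/\varepsilon))$. By Lemma 6, this is at most $\exp(\ell_j(A-t/W))$. For $v\ge2$ we get

$$P\Big(\max_{j\le N}T_j(s_j,\varepsilon)>(A+v)W\Big)\le\sum_{j\ge1}e^{-v\ell_j}\le2e^{-v}.$$

Thus $h_\varepsilon\le CW$.

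Conversely, fix $j\le N$ and let $r=\ell_j/(4\chi(\ell_j/L_j))$. For each $i\le j$, Lemma 6 gives

$$P(T_i(s_i,1)>r)\ge P(S_r<L_j)\ge1/(2ej).$$

By independence $h_1\ge\delta r$, and we take the maximum over $j$.

(iv) By the union bound for $t\ge N$, the inequality $u\le Q$ and Lemma 9(i),

$$h_\varepsilon\le N+\sum_{j\le N}\int_N^\infty u(t,AL_j)\,dt\le N+\sum_{j\le N}\Big(\int_j^{j\vee V_j}Q(t)\,dt+C\Big)\le W+CN.$$

For the converse, let $t\ge N$. By (5), $\sum_{j\le N}u(t,L_j)\le NQ(t)\le1/b$. Therefore

$$P\Big(\max_{j\le N}T_j(s_j,1)>t\Big)\ge1-\exp\Big(-\sum_{j\le N}u(t,L_j)\Big)\ge\delta\sum_{j\le N}u(t,L_j).$$

With $B_j=N\vee(dV_j-1)$, Lemma 9(ii) yields

$$h_1\ge\delta\sum_{j\le N}\int_N^{B_j}Q(t)\,dt .$$

Since $N\ge1$, we have $B_j\ge dV_j/2$, and so $j\vee V_j\le2B_j/d$. Using (5) on $[j,N]$ and on $[B_j,2B_j/d]$,

$$\int_j^{j\vee V_j}Q(t)\,dt\le\frac{\ln(N/j)+\ln(2/d)}b+\int_N^{B_j}Q(t)\,dt .$$

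Sum over $j\le N$ and use $\sum_{j\le N}\ln(N/j)\le N$. This gives $W\le C(h_1+N)$. $\square$

PROOF OF THEOREM 4. (i) *Upper bound.* Let $D_k^*$ be the maximum of the variables $D_k(s_j)$ attached to the $N$ large particles, and take $q=L_1+\ln(eN/\varepsilon)$. If $e^k>\varepsilon$, Lemma 7(i) gives

$$P(D_k^*>r)\le\frac{eNs_1}\varepsilon\,e^{q-r\phi(q)}=e^{2q-r\phi(q)}.$$

Hence $E[D_k^*]\le(2q+1)/\phi(q)\le3g(q)$. As $\alpha>0$, the weights in (6) are summable. By subadditivity of $g$,

$$h_\varepsilon\le Cg(q)\le C(g(L_1)+N).$$

*Lower bound.* Take $K,\mu,\delta_0$ from Lemma 8, and put $\varepsilon_0=e^{-K-1}$. We first show that

$$P\big(T(z,\varepsilon_0)\ge g(\ell)/4\big)\ge\tfrac12\delta_0e^{-\ell}\qquad\text{for all }z\ge1,\ \ell\ge1. \tag{10}$$

Run the homogeneous fragmentation from the mass $z$. Let $\vartheta$ be the first integer time at which some good particle has mass at most 1. Since $H_1(r)\to0$, the time $\vartheta$ is finite when $\Gamma$ survives. Thus $P(\vartheta<\infty)\ge\delta_0$.

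Choose such a particle at time $\vartheta$. Its mass lies in $[e^{-K},1]$, because either $\vartheta=0$ and $z=1$, or its ancestor at time $\vartheta-1$ has mass larger than 1. Tag a point in it. By the branching property and Lemma 6, with conditional probability at least $e^{-\ell}/2$ the tagged mass stays in $(\varepsilon_0,1]$ for a further time $g(\ell)/4$. During that time the integrand in (1) is at least 1. This proves (10).

Now start from $s_1$, and let $n=\lfloor L_1/K\rfloor$ and $\ell=1+n\ln\mu$. With probability at least $\delta_0$, there are at least $\mu^n/2$ good particles at time $n$, all of mass at least 1. They evolve independently. By (1), $T(s_1,\varepsilon_0)$ is at least the grinding time of each of them. So (10) gives

$$P\big(T(s_1,\varepsilon_0)\ge g(\ell)/4\big)\ge\delta_0\big(1-e^{-\delta_0/(4e)}\big).$$

Finally, $L_1\le C\ell$, so $g(L_1)\le Cg(\ell)\le Ch_{\varepsilon_0}$.

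(ii) Bound the supremum in (1) by the sum over all particles, and apply Lemma 7(ii):

$$E[T(x,\varepsilon)]\le\frac{e^{1+\alpha}}{\phi(0)}\sum_{k:\,e^k>\varepsilon}e^{-\alpha k}.$$

The right-hand side is finite and does not depend on $x$. Thus $h_\varepsilon\le CN$. $\square$

**3. Summability of the stationary state.** Theorems 7, 8 and 9 of [10] also give conditions for $\mathbf U_{\rm stat}\in l^p$, and we now sharpen these. Let

$$M=M(\mathbf s):=\sum_{j\le N}s_j$$

be the total mass of the large particles in a group. One assertion uses the following hypothesis from [10]:

$$\text{the fragmentation is conservative and }\int\sum_js_j|\ln s_j|\,\nu(d\mathbf s)<\infty. \tag{H2}$$

THEOREM 10. (i) *Let $\alpha\le0$. Whenever a stationary distribution exists, $\mathbf U_{\rm stat}\in l^p$ a.s. for every $p\ge0$ with $p>1+\alpha$.*

(ii) *Let $\alpha\ge0$. If the fragmentation is conservative, then $\mathbf U_{\rm stat}\notin l^{1+\alpha}$ a.s.*

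(iii) *Let $\alpha>0$, $p>1+\alpha$ and $\theta=\alpha/(p-1)$. If $\int M^\theta dI<\infty$, then $\mathbf U_{\rm stat}\in l^p$ a.s.*

(iv) *With the notation of* (iii), *suppose that the fragmentation is conservative and that $\int M^\gamma dI=\infty$ for some $\gamma\in(0,\theta)$. Then $\mathbf U_{\rm stat}\notin l^p$ a.s. Under* (H2), *this holds for $\gamma=\theta$ as well.*

For $\alpha>0$ and under (H2), we therefore have the exact criterion

$$\mathbf U_{\rm stat}\in l^p\ \text{ a.s.}\iff p>1+\alpha\ \text{ and }\int M^{\alpha/(p-1)}dI<\infty .$$

For every conservative fragmentation with $\alpha>0$, the critical exponent is $1+\alpha/(\gamma_I\wedge1)$. Here $\gamma_I$ is the supremum of the $\gamma>0$ with $\int M^\gamma dI<\infty$, and $\gamma_I=0$ if there are none.

Unlike the existence theorems, Theorem 10 is not a complete classification. It leaves open the critical exponent of nonconservative fragmentations, the value of $p$ at the critical exponent when (H2) fails and $\gamma_I<1$, and the range $p\le1+\alpha$ when $\alpha<0$.

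PROOF. Let $p>1+\alpha$. The descendants of the particles that are not large contribute to $\int x^p\,\mathbf U_{\rm stat}(dx)$ a sum whose mean, by (3), is

$$\frac1{\phi(p-\alpha-1)}\int\sum_{j>N}s_j^{p-\alpha}\,I(d\mathbf s).$$

This is finite by (H1), so only the large particles matter. Put

$$\Sigma_{\mathbf s}(t)=\sum_{j\le N}\sum_kF_k^{(s_j)}(t)^p,\qquad R(\mathbf s)=\int_0^\infty E[1\wedge\Sigma_{\mathbf s}(t)]\,dt .$$

By (3), $\Sigma_{\mathbf s}(t)<\infty$ a.s. for almost every $t$. By Campbell's theorem [14], $\mathbf U_{\rm stat}\in l^p$ a.s. if $\int R\,dI<\infty$, and $\mathbf U_{\rm stat}\notin l^p$ a.s. otherwise.

(i) If $\alpha<0$, then $R\le h_0\le CW$ by (9), and Theorem 2 applies.

If $\alpha=0$ and $m>0$, then $E[\Sigma_{\mathbf s}(t)]\le Ns_1^pe^{-t\phi(p-1)}$. Hence $R\le C(L_1+N)$, and Theorem 3(i) applies.

If $\alpha=0$ and $m\le0$, consider the atoms of mass at most 1 that descend from large particles. By Lemma 7(ii), the sum of their $p$th powers has mean at most $C\sum_{k\le0}e^{pk}\int N\,dI<\infty$. The atoms larger than 1 are finite in number, since $\mathbf U_{\rm stat}\in\mathcal D$.

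(ii) The variable $\sum_kF^{(s_1)}_k(t)^{1+\alpha}$ is bounded by $s_1^{1+\alpha}$. By (3) and $\phi(0)=0$, its mean has an infinite integral in $t$. The same is then true after truncation at 1. As $I\ne0$, Campbell's theorem gives the result.

(iii) Let $X_t$ be the mass of the tagged particle in $F^{(x)}(t)$, so that $E\sum_kF_k^{(x)}(t)^p=xE[X_t^{p-1}]$. Fix $z>0$, and let $O'_k$ be the time spent by $xe^{-\xi}$ in $(ze^k,ze^{k+1}]$. If $X_t>z$, then

$$t\le z^{-\alpha}\sum_{k\ge0}e^{-\alpha k}O'_k .$$

As in (7), $P(O'_k>r)\le e^{1-r\phi(1)}$. By Minkowski's inequality, each moment of the series is bounded uniformly in $x$ and $z$. Hence $P(X_t>z)\le C_n(z^\alpha t)^{-n}$ for every $n$.

Taking $n>1/\theta$ and integrating in $z$ gives $E[X_t^{p-1}]\le Ct^{-1/\theta}$. Since $\theta<1$,

$$R\le\int_0^\infty1\wedge(CMt^{-1/\theta})\,dt\le CM^\theta .$$

(iv) Here $\xi$ has neither drift nor killing. For $v\ge0$, let

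$$\vartheta(v)=\inf\{r:\xi_r\ge v\},\qquad\beta_K(v)=P(\xi_{\vartheta(v)}\le v+K).$$

We need two lower bounds for $\beta_K$.

First assume (H2), which means that $\int y\,\Pi(dy)<\infty$. The mean time spent by $\xi$ in an interval of length 1 is at most $e/\phi(1)$. The compensation formula ([4], Chapter III) therefore gives

$$1-\beta_K(v)\le\frac e{\phi(1)}\sum_{k\ge0}\Pi((K+k,\infty)).$$

Thus $\inf_v\beta_K(v)\ge1/2$ for large $K$.

In general, fix $K_0$ with $\Pi((0,K_0])>0$. For $K\ge K_0$, delete from $\xi$ the jumps larger than $K$. The resulting subordinator reaches the level $v$ at a time whose mean is at most $C_1(v+1)$, where $C_1$ does not depend on $K$. The deleted jumps occur independently, at rate $\Pi((K,\infty))$. If none occurs by that time, the overshoot of $\xi$ is at most $K$. By Jensen's inequality,

$$\beta_K(v)\ge\exp\big(-C_1\Pi((K,\infty))(v+1)\big). \tag{11}$$

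Take $K$ so large that $P(\xi_2\le K)\ge1/2$. Let $x\ge e$, $t\ge1$ and $v=\ln(xt^{1/\alpha})$. With probability at least $\beta_K(v)/2$, we have $\xi_{\vartheta(v)+2}\le v+2K$. After time $\vartheta(v)$ the tagged mass is at most $t^{-1/\alpha}$, so its clock advances by at least $2t$ during $[\vartheta(v),\vartheta(v)+2]$. Consequently,

$$P(X_t\ge e^{-2K}t^{-1/\alpha})\ge\beta_K(v)/2 .$$

Now fix $\gamma'\in(0,\theta]$, a group with $N\ge1$, and $t\in[1,M^{\gamma'}]$. Set

$$\pi=\tfrac12\inf\{\beta_K(v):0\le v\le(1+1/\alpha)\ln M\}.$$

Let $Y$ be the total mass at time $t$ of those descendants of the large particles that have mass at least $e^{-2K}t^{-1/\alpha}$. Then $Y\le M$ and $E[Y]\ge\pi M$, so $P(Y\ge\pi M/2)\ge\pi/2$. On that event,

$$\Sigma_{\mathbf s}(t)\ge\delta\pi Mt^{-1/\theta}\ge\delta\pi M^{1-\gamma'/\theta}.$$

Integrating over $t\in[1,M^{\gamma'}]$, and recalling that $M\ge e$, we find

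$$R\ge\delta\,\pi M^{\gamma'}\big(1\wedge\pi M^{1-\gamma'/\theta}\big).$$

Under (H2), take $\gamma'=\theta$ and $K$ so large that $\pi\ge1/4$. Then $R\ge\delta M^\theta$.

In general, given $\gamma<\theta$, take $\gamma'\in(\gamma,\theta)$ and $\eta=(\gamma'-\gamma)\wedge(1-\gamma'/\theta)$. By (11), $\pi\ge\delta M^{-\eta}$ when $K$ is large enough. Then $R\ge\delta M^\gamma$.

In both cases $\int R\,dI=\infty$. $\square$

**4. Examples.** In the first two examples, we suppose that $\phi(q)/q^\kappa$ stays between two positive constants as $q\to\infty$. Then $g(q)$ is of order $q^{1-\kappa}$. One has $\kappa=0$ when $\nu$ is finite and $c=0$, and $\kappa=1$ when $c>0$. The Brownian dislocation measure of [6], without erosion, has $\kappa=1/2$.

*Negative index.* At rate $x^{-1-|\alpha|}(\ln x)^{-\beta}dx$, $x\ge e$, let a group of $\lceil x^{|\alpha|/2}\rceil$ particles of mass $x$ immigrate. Hypothesis (H1) holds. The results of [10] give an equilibrium for $\beta>2$ and exclude one for $\beta\le1$. By Theorem 2, an equilibrium exists if and only if

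$$\beta>2-\kappa .$$

In particular, no criterion involving only $\alpha$ and $I$ can be exact, even among conservative binary fragmentations.

*Positive index.* Let single particles immigrate at rate $x^{-1}(\ln x)^{-\beta}dx$, $x\ge e$, with $\beta>1$, and let the fragmentation be conservative. No power of $s_1$ is integrable, so [10] does not decide whether there is an equilibrium. By Theorem 4, there is one if and only if $\beta>2-\kappa$.

For the Aldous–Pitman fragmentation [1], which has index $1/2$ and the Brownian dislocation measure, the condition is $\beta>3/2$. By Theorem 10, the stationary state then lies in no $l^p$.

*A critical example.* Take $\alpha=c=0$ and $\nu=\delta_{\mathbf 0}+\delta_{(1/2,1/2,0,\dots)}$, so that a particle is halved or destroyed at equal rates. Then $m=0$, $Q(t)=1/(1+t)$ and $\chi(q)=2(1-2^{-q})$. Thus $V_j$ is of order $L_j$. Up to terms of order $N$, which are integrable, the test of Theorem 3(iv) reads

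$$\int\sum_{j\le N}\ln^+\Big(\frac{\ln s_j}j\Big)\,I(d\mathbf s)<\infty .$$

When particles arrive one at a time, an equilibrium exists if and only if $\int\ln\ln s_1\,\mathbf 1_{\{s_1\ge e\}}I(d\mathbf s)<\infty$. So the logarithmic condition of [10] is not necessary for all homogeneous fragmentations.

## REFERENCES

[1] ALDOUS, D. and PITMAN, J. (1998). The standard additive coalescent. *Ann. Probab.* **26** 1703–1726.

[2] ATHREYA, K. B. and NEY, P. E. (1972). *Branching Processes*. Springer, New York.

[3] BERESTYCKI, J. (2002). Ranked fragmentations. *ESAIM Probab. Statist.* **6** 157–175.

[4] BERTOIN, J. (1996). *Lévy Processes*. Cambridge Univ. Press.

[5] BERTOIN, J. (2001). Homogeneous fragmentation processes. *Probab. Theory Related Fields* **121** 301–318.

[6] BERTOIN, J. (2002). Self-similar fragmentations. *Ann. Inst. H. Poincaré Probab. Statist.* **38** 319–340.

[7] DYSZEWSKI, P., JOHNSTON, S. G. G., PALAU, S. and PROCHNO, J. (2024). The largest fragment in self-similar fragmentation processes of positive index. arXiv:2409.11795.

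[8] FOSTER, J. H. and WILLIAMSON, J. A. (1971). Limit theorems for the Galton–Watson process with time-dependent immigration. *Z. Wahrsch. Verw. Gebiete* **20** 227–235.

[9] HAAS, B. (2003). Loss of mass in deterministic and random fragmentations. *Stochastic Process. Appl.* **106** 245–277.

[10] HAAS, B. (2005). Equilibrium for fragmentation with immigration. *Ann. Appl. Probab.* **15** 1958–1996.

[11] HAAS, B. (2021). Tail asymptotics for extinction times of self-similar fragmentations. arXiv:2111.07757.

[12] HORTON, E., KYPRIANOU, A. E., MARTÍN-CHÁVEZ, P., POWELL, E. and RIVERO, V. (2024). Stability of (sub)critical non-local spatial branching processes with and without immigration. arXiv:2407.05472.

[13] JAIN, N. C. and PRUITT, W. E. (1987). Lower tail probability estimates for subordinators and nondecreasing random walks. *Ann. Probab.* **15** 75–101.

[14] KINGMAN, J. F. C. (1993). *Poisson Processes*. Oxford Univ. Press.

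[15] SATO, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press.
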